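\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\DeclareMathOperator\spp{Span}
\DeclareMathOperator\Leb{Leb}
\DeclareMathOperator\proj{Proj}
\DeclareMathOperator\dist{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Bx}{\mathsf{B}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{op}[theorem]{Open problem}
\numberwithin{equation}{section}

\begin{document}
\title{The exact Hausdorff measure of the spans in Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

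\begin{abstract}
The span set $\spp(d)$ consists of the durations of the loops of a Brownian motion in $\R^d$. Evans, Pitman and Tang proved that it has Hausdorff dimension $2-\frac d2$ for $d=2,3$. We find its exact Hausdorff measure. The gauge is $r\log(1/r)\log\log\log(1/r)$ for $d=2$ and $r^{1/2}(\log\log(1/r))^{3/2}$ for $d=3$, and the Hausdorff measure is a constant multiple of the projected self-intersection local time. The constant is $4\pi$ for $d=2$, and is given by a variational formula for $d=3$. The span set is one projection of the set of double times, and we prove that almost surely the corresponding identity holds for all projections at once. In particular no direction is exceptional, which settles a conjecture and an open problem of Evans, Pitman and Tang.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}
\subsection{Main results and motivation}
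Let $(B^d_t;~t\ge0)$ be a standard Brownian motion in $\R^d$. This paper is about the size of the random sets
\[
\spp^{[0,u]}(d):=\{t-s;~B^d_s=B^d_t,~0\le s\le t\le u\},\qquad \spp(d):=\bigcup_{u>0}\spp^{[0,u]}(d),
\]
introduced by Evans, Pitman and Tang \cite{EPT}. They showed that $\spp(1)=\R_+$ almost surely. For $d\ge4$ there are no double points, so $\spp(d)=\{0\}$. In the two remaining dimensions their main theorem reads as follows.

\begin{theorem}\cite{EPT}\label{ept}
For $d=2,3$, almost surely $\spp(d)$ is a dense $\sigma$-compact subset of $\R_+$, with Lebesgue measure $0$ and Hausdorff dimension $2-\frac d2$.
\end{theorem}

We replace the dimension by an exact Hausdorff measure. For small $r>0$ put
\[
\phi_2(r):=r\,\log\tfrac1r\,\log\log\log\tfrac1r,\qquad \phi_3(r):=r^{1/2}\big(\log\log\tfrac1r\big)^{3/2}.
\]
For $E\subset\R$, let $\HH^{\phi_d}(E):=\lim_{\epsilon\to0}\inf\sum_i\phi_d(|I_i|)$, where the infimum is over covers of $E$ by intervals of lengths $|I_i|\le\epsilon$. Let
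\[
L^d:=\{(s,t)\in\R_+^2;~B^d_s=B^d_t\},\qquad \Delta:=\{(s,t);~0<s<t\}.
\]
The {\em self-intersection local time} $\alpha_d(ds\,dt)=\delta_0(B^d_t-B^d_s)\,ds\,dt$ is a Radon measure on $\Delta$ carried by $L^d$, see Rosen \cite{Rosen} and Le Gall \cite[Chapter VIII]{LGSF}. Its image
\[
M^u_d(A):=\alpha_d\{(s,t)\in\Delta;~t\le u,~t-s\in A\}
\]
is, up to normalization and the choice of time horizon, the measure used in \cite{EPT}. Finally, for a Borel set $A\subset\R^2$ define
\begin{equation}\label{V}
V(A):=\sup\left\{\iint_A\int_{\R^3}f_s(x)^2g_t(x)^2\,dx\,ds\,dt;~~\frac12\int_\R\big(\|\nabla f_s\|_2^2+\|\nabla g_s\|_2^2\big)\,ds\le1\right\},
\end{equation}
where $(f_s)$ and $(g_t)$ are measurable families in $H^1(\R^3)$ with $\|f_s\|_2\le1$ and $\|g_t\|_2\le1$.

\begin{theorem}\label{main}
Let $c_2:=4\pi$ and $c_3:=1/V(\{0\le t-s\le1\})\in(0,\infty)$. For $d=2,3$, the following hold almost surely.
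\begin{enumerate}
\item For all $u>0$ and all Borel sets $A\subset(0,\infty)$,
\[
\HH^{\phi_d}\big(\spp^{[0,u]}(d)\cap A\big)=c_d\,M_d^u(A).
\]
\item The restriction of $\HH^{\phi_d}$ to $\spp(d)$ is $\sigma$-finite, and gives infinite mass to every nonempty open interval of $\R_+$.
\item $\HH^{\phi_d}$-almost every $h\in\spp(d)$ is the duration of exactly one loop.
\end{enumerate}
\end{theorem}

For instance, $\E\,\HH^{\phi_2}(\spp^{[0,1]}(2)\cap[l,1])=2(\log\frac1l-1+l)$ for $0<l<1$.

The positive spans are the image of $L^d\cap\Delta$ under $(s,t)\mapsto t-s$. Let $\proj_\theta(s,t):=s\cos\theta+t\sin\theta$, and let $\mathcal D$ be the diagonal. Evans, Pitman and Tang \cite[Subsection 4.3]{EPT} conjectured that for each fixed $\theta$, the set $\proj_\theta(L^d\setminus\mathcal D)$ has dimension $2-\frac d2$ almost surely. They also asked whether this holds for all $\theta$ simultaneously. We prove that the exact measure identity itself holds simultaneously. For a nonzero linear form $\ell(s,t)=as+bt$, put
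\[
c_2(\ell):=2\pi(|a|+|b|),\qquad c_3(\ell):=1/V\big(\ell^{-1}[0,1]\big)\in(0,\infty).
\]

\begin{theorem}\label{all}
For $d=2,3$, almost surely, for all nonzero linear forms $\ell$ and all Borel sets $A\subset\Delta$,
\[
\HH^{\phi_d}\big(\ell(L^d\cap A)\big)=c_d(\ell)\,\alpha_d(A).
\]
Moreover, for all such $\ell$, the points of $\R$ with more than one preimage in $L^d\cap\Delta$ form an $\HH^{\phi_d}$-null set.
\end{theorem}

\begin{corollary}\label{cor}
For $d=2,3$, almost surely, for every $\theta$ the set $\proj_\theta(L^d\setminus\mathcal D)$ has Lebesgue measure $0$ and Hausdorff dimension $2-\frac d2$.
\end{corollary}

Here is an informal explanation of the planar result. Along a line $t-s=h$, the process $B^2_t-B^2_s$ is locally a planar Brownian motion run at speed $2$. So the strip of width $r$ through a typical point of $L^2$ carries, on each side of that point, a nearly exponential mass with mean $\frac{r}{4\pi}\log\frac1r$. There are of order $\log\log\frac1r$ nearly independent scales above $r$, and the largest of that many standard exponential variables is about $\log\log\log\frac1r$.

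\subsection{Related problems and literature}
We group the earlier work according to the part it plays here.
\begin{itemize}
\item {\em Exact Hausdorff measures.} The Brownian range was treated by Ciesielski and Taylor \cite{CT} for $d\ge3$, and by Ray \cite{Ray} and Taylor \cite{Taylor} for $d=2$. Le Gall \cite{LG89} treated multiple points. From these papers we take the scheme of a density bound in the manner of Rogers and Taylor \cite{RT}, combined with a separate covering of the points of low density. The description of the path seen from a typical double point goes back to Le Gall \cite{LG87}. Mountford and Nualart \cite{MN} proved that the zero set of two-parameter additive Brownian motion, which is the local model for $L^d$, has exact gauge $r^{2-d/2}(\log\log\frac1r)^{d/2}$. Thus projection preserves the gauge for $d=3$ and changes it for $d=2$.
\item {\em Projections of random sets.} Dimension theorems without exceptional directions were proved by Rams and Simon \cite{RS} for fractal percolation, and by Shmerkin and Suomala \cite{SS} for spatially independent martingales. Like them, we combine concentration with a net of directions. The closest result to Corollary \ref{cor} is that of Chen and Woessner \cite{CW}, who showed that every projection preserves the dimension of the zero set of the two-parameter Brownian sheet in $\R^2$ or $\R^3$. Our Lemma \ref{apriori}(2) is an analogue of their main estimate, which follows Kaufman \cite{Kaufman}. The $1/\log\frac1r$ decay of projected length in Proposition \ref{unif}(1) has counterparts, averaged over directions, for the random Cantor sets of Peres and Solomyak \cite{PS} and Chang et al.\ \cite{CSS}.
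\item {\em Large deviations.} Chen \cite{Chen} found the upper tail of the intersection local time of a square. We need the tail for an infinite strip. For bounded sets we use the theory of Donsker and Varadhan \cite{DV}, with the smoothing and periodization techniques described in Chen's book \cite{Chenbook}.
\end{itemize}

The remaining sections have the following content.
\begin{itemize}
\item Section \ref{s2} contains moment bounds for the intersection local time of two independent motions.
\item Section \ref{s3} gives sharp tail estimates for the local time of a strip. These determine the constants.
\item Section \ref{s4} turns them into almost sure bounds valid in all directions, and proves the main results.
\end{itemize}

\section{Basic properties of the intersection local time}\label{s2}
From now on $d\in\{2,3\}$ and $\phi=\phi_d$. We take $\phi$ constant beyond some small value, so that $\phi$ is nondecreasing and $\phi(r)/r$ is nonincreasing on $(0,\infty)$. The heat kernel is $p_t(x)=(2\pi t)^{-d/2}e^{-|x|^2/2t}$. Positive constants $c,C$ may change from line to line. We use the following notation.
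\begin{itemize}
\item For $z=(s,t)\in\R^2$, put $|z|:=|s|+|t|$ and $\Bx(z,\rho):=z+(-\rho,\rho)^2$. Length along a line in $\R^2$ is measured in the norm $|\cdot|$.
\item $W,W'$ are independent two-sided Brownian motions in $\R^d$ vanishing at time $0$. Under $\PP_x$,
\[
X_{(s,t)}:=x+W_s-W'_t,\qquad Z:=\{z\in\R^2;~X_z=0\}.
\]
The measure $\mathbf P:=\int\PP_x\,dx$, with integral $\mathbf E$, is invariant under the shifts $\tau_zX:=X_{z+\cdot}$ and under the eight symmetries $(s,t)\mapsto(\pm s,\pm t),(\pm t,\pm s)$. For statements about $X$, ``almost surely'' refers to $\mathbf P$.
\item $\LL$ is the set of linear forms whose two coefficients have absolute values summing to $1$. For $\ell\in\LL$, put $\kappa_\ell:=1/c_d(\ell)$. The symmetries preserve $\kappa_\ell$, and reduce $\LL$ to
\[
\LL_0:=\{\ell(s,t)=bt-as;~0\le a\le b,~a+b=1\}.
\]
For $\ell\in\LL_0$ we use the coordinates $h=\ell(z)$ and $v=s+t$, so that
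\begin{equation}\label{coord}
s=bv-h,\qquad t=av+h,\qquad dz=dv\,dh .
\end{equation}
\end{itemize}

We recall the following facts from Geman et al.\ \cite{GHR} and Le Gall \cite[Chapter VIII]{LGSF}, applied in each quadrant. For every $x$, $\PP_x$-almost surely there are Radon measures $\alpha(y,\cdot)$ on $\R^2$, vaguely continuous in $y\in\R^d$ and carried by $\{X=y\}$, such that
\begin{equation}\label{occ}
\int F(z,X_z)\,dz=\int dy\int F(z,y)\,\alpha(y,dz)\quad\mbox{for all Borel } F\ge0.
\end{equation}
The measure $\alpha:=\alpha(0,\cdot)$ is the vague limit of $\alpha_\epsilon(dz):=p_\epsilon(X_z)\,dz$ as $\epsilon\to0$. In particular it commutes with shifts, and its restriction to an open set is determined by $X$ on that set. On rectangles the convergence holds in every $L^m$. The density of $\E_x\alpha^{\otimes m}$ at $(z_1,\dots,z_m)$ is the density of $(X_{z_1},\dots,X_{z_m})$ at $0$. Thus
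\begin{equation}\label{mom}
J_m(A):=\E_0\,\alpha(A)^m=\int_{A^m}\prod_{k=1}^m(2\pi\sigma_k^2)^{-d/2}\,dz_1\cdots dz_m,
\end{equation}
where $\sigma_k^2$ is the conditional variance of one coordinate of $X_{z_k}$ given $X_{z_1},\dots,X_{z_{k-1}}$. A Gaussian density is largest at its mean, so
\begin{equation}\label{dom}
\E_x\,\alpha(A)^m\le J_m(A),\qquad \E_x\big(\Leb\{z\in A;~|X_z|\le\delta\}\big)^m\le(C\delta^d)^mJ_m(A).
\end{equation}
Under $\PP_0$, the measure $\alpha(c\,\cdot)$ has the law of $c^{2-d/2}\alpha$. Applying \eqref{occ} to $X-X_0$ gives the Palm formula
\begin{equation}\label{palm}
\mathbf E\int_A\Phi(\tau_zX)\,\alpha(dz)=\Leb(A)\,\E_0\Phi(X)\quad\mbox{for measurable }\Phi\ge0.
\end{equation}

\begin{lemma}\label{moments}
Let $m\ge1$ and let $I$ be an interval.
\begin{enumerate}
\item If $\ell\in\LL$, $|I|=\rho\le\frac12$ and $A=\ell^{-1}I\cap[-1,4]^2$, then $J_m(A)^{1/m}\le C\rho^{2-d/2}m^{3/2}\log\frac1\rho$.
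\item If $d=2$, $\ell\in\LL_0$, $I\subset[-1,1]$ and $T\ge8m$, then
\begin{align*}
J_m(\{h\in I,~|v|\le T\})&\le(m+1)!\,\Big(\frac{|I|}{2\pi}\log T+Cm\Big)^m,\\
J_m(\{h\in I,~4\le v\le T\})&\ge m!\,\Big(\frac{|I|}{2\pi}\log\frac T{8m}\Big)^m.
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
Put $z_0=0$. We have
\[
\tfrac12\Big(\min_{0\le j<k}|s_k-s_j|+\min_{0\le j<k}|t_k-t_j|\Big)\le\sigma_k^2\le|z_k-z_{k-1}|.
\]
The lower bound is the sectorial local nondeterminism of \cite{KX}. It follows by conditioning on $W_{s_j}$ and $W'_{t_j}$ for all $j<k$.

If $F\ge0$ is nonincreasing, $P$ has at most $m$ points and $J$ is an interval, then $\int_JF(\dist(t,P))\,dt\le2m\int_0^{|J|/2m}F$. Let $\ell\in\LL_0$ and $A\subset\ell^{-1}I$ with $|I|\le2$, and suppose that the $s$-coordinates of $A$ lie in an interval of length $T\ge2$. Each vertical section of $A$ lies in an interval of length $4$. Applying the last inequality in $t$ and then in $s$ gives, for $k\le m$,
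\begin{equation}\label{onestep}
\int_A\sigma_k^{-d}\,dz_k\le Cm^2\int_0^{T/2m}\!\!\int_0^{2/m}(x+y)^{-d/2}\,dy\,dx\le Cm^{d/2}\log T.
\end{equation}
Integrating in \eqref{mom} over $z_m,\dots,z_1$ in turn, we get (1) by scaling and symmetry.

For the upper bound in (2), list first the points with $v\ge0$ by increasing $v$, and then the others by decreasing $v$. This splits the integral into $(m+1)!$ parts. Let $g_k$ be the distance in $v$ from $z_k$ to the preceding point on the same side, or to $0$ if there is none. By \eqref{coord}, $s_k$ lies beyond all of $s_0,\dots,s_{k-1}$ by at least $bg_k-2$, and $t_k$ lies beyond all of $t_0,\dots,t_{k-1}$ by at least $ag_k-2$. Hence $\sigma_k^2\ge(bg_k-2)_++(ag_k-2)_+\ge g_k-4$. So the region $g_k\ge5$ contributes at most $\frac{|I|}{2\pi}\log T$ to the integral over $z_k$. The region $g_k<5$ contributes at most $Cm$, by \eqref{onestep}.

For the lower bound, order the points by $v$, keep the configurations with all $g_k\in[4,T/m]$, and use $\sigma_k^2\le g_k+4$.
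\end{proof}

\begin{lemma}\label{apriori}
Almost surely, the following hold for all small $\rho>0$, with $\nu:=\log\frac1\rho$ and $\delta:=\nu\sqrt\rho$.
\begin{enumerate}
\item $|X_z-X_{z'}|\le\delta$ whenever $z,z'\in[-1,3]^2$ and $|z-z'|\le6\rho$.
\item For every line $\Gamma$, the set $\{z\in\Gamma\cap[0,2]^2;~|X_z|\le2\delta\}$ has length at most $\rho\nu^6$.
\item $\alpha([s,s+\rho]\times[-1,3])\le\rho^{1/3}$ for every $s\in[-1,3]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from L\'evy's modulus of continuity. Let $\rho=2^{-k}$. There are $O(4^k)$ sets $A=\ell^{-1}I\cap[-1,4]^2$, with $|I|=C\rho$, such that the $\rho$-neighborhood of any line meets $[-1,4]^2$ inside one of them. Use \eqref{dom}, Lemma \ref{moments}(1) with $m=k$, and Markov's inequality. For each $A$, outside an event of $\PP_x$-probability at most $2\cdot8^{-k}$,
\[
\alpha(A)\le C\rho^{1/2}k^{5/2},\qquad \Leb\{z\in A;~|X_z|\le3\delta\}\le C\rho^2k^{11/2}.
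\]
By Borel--Cantelli these bounds hold for all large $k$ and all $A$. The first gives (3). If the set in (2) has length $l$, then sliding it a distance $\rho$ along a suitable axis sweeps an area of at least $l\rho/2$, on which $|X|\le3\delta$ by (1). So $l\le C\rho\nu^{11/2}$. For general $\rho$, use the next larger power of $2$.
\end{proof}

\section{The local time of a strip}\label{s3}
\subsection{Tail estimates}\label{s31}
To each small $r>0$ we attach
\[
N:=\log\tfrac1r,\qquad \rho:=\exp(-N^{1/20}),\qquad
(n,\psi):=\begin{cases}(\log N,\ 1/N)&\mbox{for } d=2,\\ (N,\ N\sqrt r)&\mbox{for } d=3,\end{cases}
\]
together with $\nu=N^{1/20}$ and $\delta=\nu\sqrt\rho$ as in Lemma \ref{apriori}. Thus $\phi_2(r)=rN\log n$ and $\phi_3(r)=\sqrt r(\log n)^{3/2}$. The intermediate scale $\rho$ is eventually larger than any positive power of $r$, and smaller than any negative power of $N$.

\begin{proposition}\label{tails}
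Let $\ell\in\LL_0$.
\begin{enumerate}
\item If $\lambda>\kappa_\ell$, there is $\eta>0$ such that for all small $r$,
\[
\PP_0\Big(\alpha\big(\ell^{-1}I\cap\{|z|\le1\}\big)>\lambda\phi(r)\mbox{ for some interval }I\ni0\mbox{ of length }r+2r^2\Big)\le n^{-1-\eta}.
\]
\item If $0<\lambda<\kappa_\ell$, there are $\gamma,\eta\in(0,\frac13)$ and Borel sets $A_r\subset\ell^{-1}[0,r]\cap(\gamma r,R(r))^2$ such that for all small $r$,
\[
\PP_0\big(\alpha(A_r)>\lambda\phi(r)\big)\ge n^{-1+3\eta}.
\]
Here $R(r):=r^\gamma$ for $d=2$, and $R(r):=r/\gamma$ for $d=3$.
\end{enumerate}
\end{proposition}

We first make a reduction of (1). Choose $\epsilon>0$ with $\lambda':=\lambda/(1+\epsilon)>\kappa_\ell$. Each interval in (1) lies in one of $O(1/\epsilon)$ fixed intervals of length $(1+\epsilon)r$ which contain $0$. By scaling it is enough to find $\eta>0$ such that
\begin{equation}\label{red}
\sup_{I\ni0,\,|I|=1}\PP_0\Big(\alpha(\{h\in I,~|v|\le1/r\})>\lambda'r^{d/2-2}\phi(r)\Big)\le n^{-1-2\eta}\quad\mbox{for small }r.
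\end{equation}
We treat $d=2$ now, and $d=3$ in Subsection \ref{s32}.

\begin{proof}[Proof of Proposition \ref{tails} for $d=2$]
Here $\kappa_\ell=1/2\pi$. Take $m=\lfloor2\pi\lambda'\log n\rfloor$ in Lemma \ref{moments}(2). The left side of \eqref{red} is then at most $(m+1)!\,m^{-m}(1+Cm/N)^m=n^{-2\pi\lambda'+o(1)}$. This proves (1).

For (2), choose $\gamma\in(0,\frac13)$ with $2\pi\lambda(1+\gamma)(1-\gamma)^{-3}<1$. Put
\[
A:=\{\gamma<h<1,~4\le v\le r^{\gamma-1}\},\qquad Y:=\frac{2\pi\,\alpha(A)}{(1-\gamma)^2N},\qquad m:=\Big\lceil\frac{2\pi\lambda\log n}{(1-\gamma)^3}\Big\rceil.
\]
By \eqref{coord}, $A_r:=rA$ satisfies the required inclusion. For small $r$, Lemma \ref{moments}(2) gives $k!/2\le\E_0Y^k\le2(k+1)!$ for all $k\le2m$. With $j=\lfloor\gamma m/2\rfloor$,
\begin{align*}
\E_0[Y^m;\,Y\le(1-\gamma)m]&\le((1-\gamma)m)^{j}\,\E_0Y^{m-j}\le Cm\cdot m!\,\Big(\frac{1-\gamma}{1-\gamma/2}\Big)^j,\\
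\E_0[Y^m;\,Y>(1+\gamma)m]&\le((1+\gamma)m)^{-j}\,\E_0Y^{m+j}\le Cm\cdot m!\,\Big(\frac{1+\gamma/2}{1+\gamma}\Big)^j.
\end{align*}
Both are $o(m!)$. Therefore
\[
\PP_0(\alpha(A_r)>\lambda\phi(r))\ge\PP_0(Y>(1-\gamma)m)\ge\frac{m!}{4((1+\gamma)m)^m}\ge\frac14e^{-(1+\gamma)m},
\]
and (2) follows from the choice of $\gamma$.
\end{proof}

Next we show that few lines come close to $Z$ without lying in a heavy strip. When $1/r$ is an integer, let $\LL_r$ be the set of the $8r^{-2}$ forms in $\LL$ with coefficients in $\frac12r^2\mathbb Z$. For $\ell\in\LL$, let $\ell_r$ be a nearest element of $\LL_r$. Then
\begin{equation}\label{net}
|\ell(z)-\ell_r(z)|\le r^2|z|,
\end{equation}
and $\ell_r\in\LL_0$ if $\ell\in\LL_0$. Consider the concentric squares
\[
Q_0:=[\rho,2\rho]^2,\qquad Q_1:=[\rho/2,5\rho/2]^2,\qquad Q:=(0,3\rho)^2,
\]
and the random sets
\begin{align*}
E(\ell)&:=\{\ell(z);~z\in Q_1,~|X_z|\le N\sqrt r\},\\
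E(\ell,\lambda)&:=\{h\in E(\ell);~\alpha(Q\cap\ell^{-1}I)\le\lambda\phi(|I|)\mbox{ for all }I\ni h\mbox{ with }|I|>\sqrt r\}.
\end{align*}
In this and similar definitions $I$ ranges over bounded open intervals. Countably many then suffice, and the sets are measurable.

\begin{proposition}\label{light}
As $r\to0$ with $1/r$ an integer,
\begin{enumerate}
\item $\mathbf E\Leb E(\ell)\le C\rho^2\psi$, uniformly in $\ell\in\LL$;
\item $\mathbf E\Leb E(\ell_r,\lambda)=o(\rho^2r/\phi(r))$, for each $\ell\in\LL_0$ and $0<\lambda<\kappa_\ell$.
\end{enumerate}
\end{proposition}

\begin{proof}
Along the segment $Q_1\cap\ell^{-1}\{h\}$, the field $X$ is a Brownian motion run for time at most $4\rho$, whose starting point has Lebesgue distribution under $\mathbf P$. So $\mathbf P(h\in E(\ell))$ is the mean volume of a Wiener sausage of radius $N\sqrt r$. For radius $\epsilon$ and time $t\ge2\epsilon^2$, this volume is at most $Ct/\log(t/\epsilon^2)$ for $d=2$ and $Ct\epsilon$ for $d=3$, see Spitzer \cite{Spitzer}. Hence $\mathbf P(h\in E(\ell))\le C\rho\psi$. Since $|\ell(Q_1)|=2\rho$, this gives (1).

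For (2), fix $\lambda'\in(\lambda,\kappa_\ell)$, and take $\gamma,\eta,A_r$ from Proposition \ref{tails}(2) for $\lambda'$. Define scales $r_0<\dots<r_J$ by
\[
\begin{array}{lll}
r_j:=r^{(\gamma/2)^j},& J:=\lfloor\log N/(2\log\frac2\gamma)\rfloor&\mbox{for }d=2,\\[3pt]
r_j:=\sqrt r\exp(jN^\eta),& J:=\lfloor N^{1-\eta}/4\rfloor&\mbox{for }d=3.
\end{array}
\]
Put $\underline s_j:=\gamma r_j$ and $\overline s_j:=R(r_j)$. In both cases, for small $r$,
\[
r_1\ge\sqrt r,\qquad \overline s_0\ge r^{2/3},\qquad \overline s_J\le\rho/2,\qquad \overline s_{j-1}/\underline s_j\le Ce^{-N^\eta},\qquad cn^{1-\eta}\le J\le N.
\]
For $1\le j\le J$ let $F_j:=\{\alpha(A_{r_j})>\lambda'\phi(r_j)\}$, so that $\PP_0(F_j)\ge n^{-1+3\eta}$. This event is determined by $X_{(\underline s_j,\underline s_j)}$ and the increments of $W,W'$ on $[\underline s_j,\overline s_j]$.

Let $|y|\le r^{1/3}$. Under $\PP_y$, given $W,W'$ up to time $\overline s_{j-1}$, the vector $X_{(\underline s_j,\underline s_j)}$ is Gaussian with mean $X_{(\overline s_{j-1},\overline s_{j-1})}$ and coordinate variance $2(\underline s_j-\overline s_{j-1})$. The expected total variation distance between this law and its law under $\PP_0$ is at most $C(\overline s_{j-1}/\underline s_j)^{1/2}$. By induction on $j$,
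\begin{equation}\label{nofj}
\PP_y(\mbox{no }F_j\mbox{ occurs})\le(1-n^{-1+3\eta})^J+CJe^{-N^\eta/2}\le\exp(-n^{\eta/2}).
\end{equation}

Now fix $h$. Traverse the segment $Q_1\cap\ell_r^{-1}\{h\}$ in the direction in which $s$ and $t$ are nondecreasing, and stop at the first point $z_*$ with $|X_{z_*}|\le N\sqrt r$. Shift the start of the segment to the origin, which preserves $\mathbf P$, and apply the strong Markov property. Given the past, $\tau_{z_*}X$ restricted to $\R_+^2$ has law $\PP_y$, where $y=X_{z_*}$. Suppose that $F_j$ occurs for this field, and let $I:=(h-r,h+r_j+r)$. By \eqref{net}, $z_*+A_{r_j}\subset Q\cap\ell_r^{-1}I$. Also $\lambda\phi(|I|)\le\lambda(1+2\sqrt r)\phi(r_j)\le\lambda'\phi(r_j)$. So $h\notin E(\ell_r,\lambda)$. By \eqref{nofj},
\[
\mathbf P(h\in E(\ell_r,\lambda))\le C\rho\psi\exp(-n^{\eta/2}).
\]
Since $\psi\phi(r)/r\le n^2$, integration over $h$ proves (2).
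\end{proof}

\subsection{The large deviation computation}\label{s32}
In this subsection $d=3$. Write $\mathcal I_A(f,g)$ for the triple integral in \eqref{V}, and $\mathcal E(f,g)$ for the energy which is constrained there. Dilations of space and of time give
\[
\mathcal I_A(f,g)\le V(A)\,\mathcal E(f,g)^{3/2},\qquad V(cA)=\sqrt c\,V(A).
\]
The set function $V$ is monotone, translation invariant, continuous along increasing unions, and positive on squares. It is finite on strips. Indeed, H\"older's and Sobolev's inequalities give
\[
\int f_s^2g_t^2\le\|f_s\|_6^2\|g_t\|_3^2\le C\|\nabla f_s\|_2^2\|\nabla g_t\|_2,
\]
and for $\ell\in\LL_0$ the vertical sections of $\ell^{-1}[0,1]$ have length at most $2$. Thus $0<\kappa_\ell<\infty$. We will also use that $\varrho\mapsto\|\nabla\sqrt\varrho\|_2^2$ is convex and homogeneous of degree one.

A {\em grid set} is a nonempty finite union of closed cells of a lattice $c\mathbb Z^2$.

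\begin{lemma}\label{grid}
For every grid set $A$, $\displaystyle\lim_{y\to\infty}y^{-2/3}\log\PP_0(\alpha(A)>y)=-V(A)^{-2/3}$.
\end{lemma}

\begin{proof}
By scaling, let $A$ be the union of the squares $[i,i+1]\times[j,j+1]$ over $(i,j)\in\mathcal A$. By convexity we may restrict \eqref{V} to {\em step families} $(f_i,g_j)$, constant on these unit intervals. By scaling and monotonicity, it suffices to show that for $y>0$, along even integers $m$,
\begin{equation}\label{ld}
m^{-1}\log\PP_0(\alpha(mA)>m^2y)\longrightarrow-(y/V(A))^{2/3}.
\end{equation}

\noindent{\bf Step 1: smoothing.} Let $S$ be one of the squares of $mA$. Write $p_{\epsilon'}-p_\epsilon$ as a Fourier integral, condition on $X$ at the corner of $S$ nearest the origin, and let $\epsilon'\to0$. This gives
\[
\E_0\big(\alpha(S)-\alpha_\epsilon(S)\big)^m\le\int_{\R^{3m}}\prod_{k}(\epsilon|\xi_k|^2)^{1/8}\,\Phi(\xi)^2\,d\xi,
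\]
where, with a sum over permutations $\pi$,
\[
\Phi(\xi):=\int_{[0,m]^m}\E e^{i\sum_k\xi_k\cdot W_{s_k}}\,ds\le e^m\sum_\pi\prod_k\Big(1+\tfrac12|\xi_{\pi(k)}+\dots+\xi_{\pi(m)}|^2\Big)^{-1}.
\]
Apply Cauchy--Schwarz to the sum, and in each term take the partial sums $\zeta_k$ as variables. We have $\prod|\xi_k|\le\prod(1+|\zeta_k|)^2$, and $(1+|\zeta|)^{1/2}(1+\frac12|\zeta|^2)^{-2}$ is integrable on $\R^3$. So the moment is at most $(C\epsilon^{1/8}m^2)^m$. Therefore, for $\eta>0$,
\begin{equation}\label{approx}
\PP_0\big(|\alpha(mA)-\alpha_\epsilon(mA)|>\eta m^2\big)\le(C_A\epsilon^{1/8}/\eta)^m.
\end{equation}
Let $\mu_i,\mu'_i$ be the normalized occupation measures of $W,W'$ on $[mi,m(i+1)]$. Then
\begin{equation}\label{smooth}
m^{-2}\alpha_\epsilon(mA)=\sum_{(i,j)\in\mathcal A}\iint p_\epsilon(x-x')\,\mu_i(dx)\,\mu_j'(dx').
\end{equation}

\noindent{\bf Step 2: the upper bound.} Project the measures to the torus $\R^3/K\mathbb Z^3$, and replace $p_\epsilon$ by its periodization. This increases \eqref{smooth}, and makes it a continuous function on a compact space of measures. By \cite{DV}, the occupation measure of Brownian motion on the torus satisfies the large deviation upper bound with rate $\frac12\|\nabla f\|_2^2$ at $f^2dx$, uniformly in the starting point. By the Markov property and compactness, the vector $(\mu_i,\mu'_j)$ satisfies the upper bound with the sum $\mathcal E$ of these rates.

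Suppose that the periodized functional is at least $y$ at $(f_i^2,g_j^2)$. Replace $g_j^2$ by $p_\epsilon*g_j^2$, which does not increase $\mathcal E$. Then $\sum_{\mathcal A}\int f_i^2g_j^2\ge y$. Take a smooth $\chi:\R^3\to[0,1]$, supported in $(0,1)^3$, with $\int\chi^4\ge1-\eta$. By averaging, after a common translation on the torus the functions $\chi(\cdot/K)f_i$ and $\chi(\cdot/K)g_j$ on $\R^3$ have $\mathcal I_A\ge(1-\eta)y$. Their $L^2$ norms are at most $1$, and their energy is at most $(\sqrt{\mathcal E}+C/K)^2$, where $C$ depends only on $A$ and $\chi$. Thus $(1-\eta)y\le V(A)(\sqrt{\mathcal E}+C/K)^3$. Letting $K\to\infty$ and then $\eta\to0$ gives the upper bound in \eqref{ld} for each $\alpha_\epsilon$. By \eqref{approx} it holds for $\alpha$.

\smallskip
\noindent{\bf Step 3: the lower bound.} Choose a step family with $\mathcal I_A>y$ and $\mathcal E<(y/V(A))^{2/3}+\eta$. Index it by $-k\le i,j<k$, where $A\subset[-k,k]^2$. By approximation, we may take all its members in $C_c^\infty$ with $L^2$ norm less than $1$. Replace $f_i^2$ by $f_i^2+(1-\|f_i\|_2^2)p_K$, and do the same for $g_j^2$. This increases $\mathcal I_A$ and adds at most $O(1/K)$ to $\mathcal E$, so both inequalities persist for large $K$.

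Let $\mathbb Q_m$ be the law under which $W$ and $W'$, run away from time $0$, have drifts $\nabla\log f_i$ and $\nabla\log g_i$ on the block $[mi,m(i+1)]$. These drifts are smooth, and equal to $-x/2K$ outside a compact set. The corresponding diffusions are ergodic, with invariant densities $f_i^2$ and $g_i^2$, and the laws of the positions at the start of each block converge in total variation. By the ergodic theorem and Girsanov's formula, in $\mathbb Q_m$-probability,
\[
\mu_i\to f_i^2dx,\qquad \mu_j'\to g_j^2dx,\qquad m^{-1}\log(d\mathbb Q_m/d\PP_0)\to\mathcal E.
\]
Fix $y'\in(y,\mathcal I_A)$. For all small $\epsilon$, the limit of \eqref{smooth} exceeds $y'$, so $\PP_0(\alpha_\epsilon(mA)>m^2y')\ge e^{-m(\mathcal E+o(1))}$. Together with \eqref{approx}, this gives the lower bound in \eqref{ld}.
\end{proof}

We now pass from bounded sets to infinite strips.

\begin{lemma}\label{strip}
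For $\ell\in\LL_0$, $\displaystyle\limsup_{y\to\infty}y^{-2/3}\log\sup_{I\ni0,\,|I|=1}\PP_0(\alpha(\ell^{-1}I)>y)\le-\kappa_\ell^{-2/3}$.
\end{lemma}

\begin{proof}
By Stirling's formula, such a tail bound is equivalent to the moment bounds $O(\beta^m(m!)^{3/2})$ for all $\beta>(3/2)^{3/2}\kappa_\ell$. Fix such a $\beta$. Given $T$ and $\epsilon$, each set $\{h\in I,~|v|\le T\}$ lies in one of finitely many grid sets, each contained in a strip of width $1+\epsilon$. So Lemma \ref{grid} gives
\begin{equation}\label{window}
\sup_{I\ni0,\,|I|=1}J_m(\{h\in I,~|v|\le T\})\le C_T\,\beta^m(m!)^{3/2}\quad\mbox{for all }m\ge0.
\end{equation}
We have to remove the restriction on $v$, at the cost of an arbitrarily small increase in $\beta$. Let $K\ge3$ be an integer.

\smallskip
\noindent{\bf Case 1: $a>0$.} Cut $\ell^{-1}I$ into the cells $\{2i/a\le v<2(i+1)/a\}$, $i\in\mathbb Z$. For $1\le q<K$, let $S_q$ be what remains after deleting the cells with $i\equiv q \pmod K$. Each point of the strip lies in at least $K-2$ of these sets, so
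\[
J_m(\ell^{-1}I)^{1/m}\le\frac{K-1}{K-2}\max_qJ_m(S_q)^{1/m}.
\]
The set $S_q$ is a union of consecutive translates $(A_i)_{i\in\mathbb Z}$ of a block $A_0\ni0$. By \eqref{coord}, for $j<i$ the bounding rectangle of $A_i$ lies beyond that of $A_j$ by at least $i-j$ in both coordinates.

Let $0\le j<i$, and condition on $W,W'$ up to the upper right corner of the rectangle of $A_j$. The value of $X$ at the lower left corner of the rectangle of $A_i$ then has density at most $(i-j)^{-3/2}$. So for $k\ge1$ the conditional mean of $\alpha(A_i)^k$ is at most $(i-j)^{-3/2}\,\mathbf E\,\alpha(A_0)^k$. By \eqref{palm} and \eqref{window},
\[
\mathbf E\,\alpha(A_0)^k=\int_{A_0}J_{k-1}(A_0-z)\,dz\le C\beta^k(k!)^{3/2}.
\]
The same holds on the negative side.

Expand $(\sum_i\alpha(A_i))^m$. Consider a term in which $A_0$ has exponent $m_0\ge0$ and $p$ other blocks have exponents $m_1,\dots,m_p\ge1$. Integrate these blocks out from the outside in, and sum over their positions using $\sum_{i\ge1} i^{-3/2}<\infty$. There are $\binom mp$ choices of exponents, and $\prod_jm_j!\le m!/p!$. Hence
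\[
J_m(S_q)\le\beta^m\sum_{p=0}^mC^{p+1}\sum_{m_0,\dots,m_p}m!\prod_j(m_j!)^{1/2}\le\beta^m(m!)^{3/2}\sum_{p=0}^m\binom mp\frac{C^{p+1}}{\sqrt{p!}}.
\]
The last sum is $O((1+\epsilon)^m)$ for every $\epsilon>0$, since $C^p/\sqrt{p!}=O(\epsilon^p)$. Taking $K$ large completes this case.

\smallskip
\noindent{\bf Case 2: $a=0$}, that is, $\ell(s,t)=t$. For a kernel $G$ put
\[
q_k(G):=\int_{[0,1]^{k+1}}\prod_{j=1}^kG(W'_{t_j}-W'_{t_{j-1}})\,dt_0\cdots dt_k.
\]
Let $G_\infty:=\int_0^\infty p_s\,ds$ and $G_*:=\int_0^{K/m}p_s\,ds$. Condition on $W'$, order the $m+1$ times $0,s_1,\dots,s_m$ in the moment formula, and integrate over the gaps between them. This gives
\begin{equation}\label{chain}
\int_0^1J_m(\R\times[-t,1-t])\,dt=(m+1)!\,\E\,q_m(G_\infty).
\end{equation}
If all gaps are at most $K/m$, then all $|s_j|\le K$. So the same computation and \eqref{window} give $(m+1)!\,\E\,q_m(G_*)\le C_K\beta^m(m!)^{3/2}$.

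For a bounded positive definite $G$, the numbers $q_k(G)$ are the moments of a spectral probability measure on $\R_+$. Therefore $q_k(G)\le q_m(G)^{k/m}$ for $k\le m$. By monotone convergence from $\int_\epsilon^{K/m}p_s\,ds$, this also holds for $G_*$. Now $G_\infty\le G_*+\sqrt{m/K}$. When the product is expanded, each constant factor splits the integral into two. Hence
\[
q_m(G_\infty)\le\big(q_m(G_*)^{1/m}+\sqrt{m/K}\big)^m.
\]
By Minkowski's inequality, \eqref{chain} is at most $(\beta+CK^{-1/2}+o(1))^m(m!)^{3/2}$, with $C$ absolute. An interval $I\ni0$ of length $1-\epsilon$ lies in $[-t,1-t]$ for a set of $t\in[0,1]$ of measure $\epsilon$. So $\epsilon J_m(\R\times I)$ obeys the same bound. Rescale, and take $K$ large and $\epsilon$ small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tails} for $d=3$]
By Lemma \ref{strip}, the left side of \eqref{red} is at most $n^{-(\lambda'/\kappa_\ell)^{2/3}+o(1)}$. This gives (1).

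For (2), take a compact subset of the open strip $\{0<h<1\}$ with $V>\lambda$. Translate it along the strip into $(0,\infty)^2$, and enlarge it to a grid set $A\subset\{0<h<1\}\cap(0,\infty)^2$. Put $A_r:=rA$. By Lemma \ref{grid}, $\PP_0(\alpha(A_r)>\lambda\phi(r))=n^{-(\lambda/V(A))^{2/3}+o(1)}$, and $V(A)>\lambda$.
\end{proof}

\section{The span set and the other projections for $d=2,3$}\label{s4}
\subsection{Estimates in all directions}
Throughout this section $1/r$ is an integer and $U:=[1,2]^2$. To handle all of $\LL_r$ at once, we need failure probabilities smaller than any power of $r$. They come from the following continuous-time form of a standard exponential martingale bound.

\begin{lemma}\label{mart}
Let $(\FF_s)$ be a filtration and $l>0$. Let $(Y_s)_{0\le s\le2}$ and $(\widehat Y_s)_{0\le s\le2}$ be nonnegative measurable processes such that $Y_s$ is $\FF_{s+l}$-measurable and $\widehat Y_s=\E[Y_s\,|\,\FF_s]$. Then for $K,y>0$,
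\[
\PP\Big(\sup_sY_s\le K\mbox{ and }\int_0^2Y_s\,ds>2\int_0^2\widehat Y_s\,ds+Kly\Big)\le e^{-y}.
\]
\end{lemma}

\begin{proof}
Put $D_s:=(\min(Y_s,K)-2\widehat Y_s)/K$ for $s\le2$, and $D_s:=0$ afterwards. Since $e^x\le1+2x$ on $[0,1]$, we have $\E[e^{D_s}\,|\,\FF_s]\le1$. So $\E\exp\sum_{k\ge0}D_{s+kl}\le1$ for each $s\in[0,l)$. Jensen's inequality in $s$ gives $\E\exp(l^{-1}\int D_s\,ds)\le1$. Now apply Markov's inequality.
\end{proof}

An {\em $r$-local functional} is a measurable function $f$ of $X|_Q$, with values in $[0,1]$, which vanishes unless $\inf_Q|X|\le\sqrt\rho$. Let $\Lambda:=\sup_y\alpha(y,[0,2]^2)$. This is almost surely finite, by vague continuity and since $X$ is bounded on $[0,2]^2$.

\begin{lemma}\label{avg}
For each $r$, fix a family of at most $r^{-3}$ $r$-local functionals. Almost surely, for all small $r$ and all $f$ in the family,
\[
\rho^{-2}\int_{[0,2]^2}f(\tau_zX)\,dz\le4\Lambda\rho^{-2}\,\mathbf Ef+N^3.
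\]
\end{lemma}

\begin{proof}
By Lemma \ref{apriori}(1), for small $r$ the left side does not change if $f$ is multiplied by $\ind(|X_0|\le2\delta)$. Make this replacement. For $z=(s,t)$, the variable $F_0(z):=f(\tau_zX)$ is a function of $X_z$, the increments of $W$ on $[s,s+3\rho]$, and those of $W'$ on $[t,t+3\rho]$. Let $F_1(z)$ be its average over the increments of $W$, and $F_2(z)$ its average over both sets of increments. Then $F_2(z)=\E_yf$ at $y=X_z$. By \eqref{occ},
\[
\int_{[0,2]^2}F_2\,dz=\int\E_yf\;\alpha(y,[0,2]^2)\,dy\le\Lambda\,\mathbf Ef.
\]

Apply Lemma \ref{mart} twice under $\PP_x$, with $l=3\rho$, $K=\rho\nu^6$ and $y=N^2$. First take $Y_s=\int_0^2F_0(s,t)\,dt$, in the filtration of $W$ enlarged by all of $W'$. Here $\widehat Y_s=\int_0^2F_1(s,t)\,dt$. Then take $Y_t=\int_0^2F_1(s,t)\,ds$, in the filtration of $W'$ enlarged by all of $W$. Here $\widehat Y_t=\int_0^2F_2(s,t)\,ds$.

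Both $F_0(z)$ and $F_1(z)$ are at most $\ind(|X_z|\le2\delta)$, so Lemma \ref{apriori}(2) gives $\sup Y\le K$ in both cases, for all small $r$ and all $f$. Since $\sum_rr^{-3}e^{-N^2}<\infty$, almost surely for all small $r$ and all $f$,
\[
\int F_0\le2\int F_1+3\rho^2\nu^6N^2\le4\int F_2+9\rho^2\nu^6N^2.
\]
Finally, $9\nu^6N^2\le N^3$.
\end{proof}

Write $E^{\epsilon}$ for the closed $\epsilon$-neighborhood of $E\subset\R$. Call a compact set $K\subset\R^2$ {\em thin} if
\[
\max_{\ell\in\LL_r}\Leb\big(\ell(K)^{2r}\big)=O(\psi+\rho N^3)\quad\mbox{as }r\to0.
\]
This property is preserved by translations and by the eight symmetries. Define the sets of {\em heavy} and {\em light} points by
\begin{align*}
H_r(\ell,\lambda)&:=\{z;~\alpha(\Bx(z,\rho)\cap\ell^{-1}I)>\lambda\phi(r)\mbox{ for some }I\ni\ell(z)\mbox{ with }|I|=r\},\\
D_r(\ell,\lambda)&:=\{z\in Z\cap U;~\alpha(\Bx(z,3\rho)\cap\ell^{-1}I)\le\lambda\phi(|I|)\mbox{ for all }I\ni\ell(z)\}.
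\end{align*}

\begin{proposition}\label{unif}
Almost surely, the following hold.
\begin{enumerate}
\item The set $Z\cap U$ is thin.
\item For all $\ell\in\LL$ and $\lambda>\kappa_\ell$, there is $\eta>0$ such that $\alpha(U\cap H_r(\ell,\lambda))=O(n^{-1-\eta})$ as $r\to0$.
\item For all $\ell\in\LL$ and $0<\lambda<\kappa_\ell$, the set $\bigcup_r\ell(D_r(\ell,\lambda))$ is $\HH^\phi$-null.
\end{enumerate}
\end{proposition}

\begin{proof}
Define $H'_r$ in the same way as $H_r$, but with intervals of length $r+r^2$. For each rational $\lambda'>0$, apply Lemma \ref{avg} to the functionals
\[
f^1_{\ell'}:=\frac{\Leb E(\ell')}{2\rho},\qquad
f^2_{\ell'}:=1\wedge\frac{\alpha(Q_0\cap H'_r(\ell',\lambda'))}{\rho^{1/3}},\qquad
f^3_{\ell'}:=1\wedge\frac{\phi(r)\Leb E(\ell',\lambda')}{r\phi(\rho)},
\]
where $\ell'\in\LL_r$. Fix a sample for which all these conclusions and Lemma \ref{apriori} hold. The rest of the argument is deterministic, so it applies to every $\ell$. By the symmetries of $U$ it suffices to treat $\ell\in\LL_0$ in (2) and (3). Note that each $z'\in U$ lies in $z+Q_0$ for a set of $z\in[0,2]^2$ of area $\rho^2$.

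(1) Let $z'\in Z\cap U\cap(z+Q_0)$, $\ell'\in\LL_r$ and $|h-\ell'(z')|\le2r$. The line $\{\ell'=h\}$ has a point within distance $4r$ of $z'$. At that point $|X|\le N\sqrt r$, by Lemma \ref{apriori}(1) at scale $r$. So $h-\ell'(z)$ belongs to the set $E(\ell')$ of the field $\tau_zX$. Integrate over $z$ and $h$, and use Proposition \ref{light}(1):
\[
\Leb\big(\ell'(Z\cap U)^{2r}\big)\le\frac2\rho\int_{[0,2]^2}f^1_{\ell'}(\tau_zX)\,dz\le C\Lambda\psi+2\rho N^3.
\]

(2) Take a rational $\lambda'\in(\kappa_\ell,\lambda)$. By \eqref{net}, $H_r(\ell,\lambda)\subset H'_r(\ell_r,\lambda')$, and $0\in H'_r(\ell_r,\lambda')$ implies the event in Proposition \ref{tails}(1) for $\ell$ and $\lambda'$. So \eqref{palm} gives $\mathbf Ef^2_{\ell_r}\le\rho^{5/3}n^{-1-\eta}$. By Lemma \ref{apriori}(3), the truncation at $1$ has no effect on $f^2_{\ell_r}(\tau_zX)$. Therefore
\[
\alpha(U\cap H_r(\ell,\lambda))\le\rho^{-5/3}\int_{[0,2]^2}f^2_{\ell_r}(\tau_zX)\,dz\le4\Lambda n^{-1-\eta}+\rho^{1/3}N^3.
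\]

(3) Take a rational $\lambda'\in(\lambda,\kappa_\ell)$, and write $D_r=D_r(\ell,\lambda)$. Let $z'\in D_r\cap(z+Q_0)$ and $|h-\ell_r(z'-z)|\le r$. We claim that $h$ belongs to the set $E(\ell_r,\lambda')$ of the field $\tau_zX$. It belongs to $E(\ell_r)$ as in (1). Let $I\ni h$ with $|I|>\sqrt r$. By \eqref{net}, there is an interval $\tilde I\ni\ell(z')$ of length $|I|+4r$ such that
\[
z+(Q\cap\ell_r^{-1}I)\subset\Bx(z',3\rho)\cap\ell^{-1}\tilde I.
\]
This set has mass at most $\lambda\phi(|I|+4r)\le\lambda'\phi(|I|)$, which proves the claim.

It follows that $\ell(D_r\cap(z+Q_0))$ is covered by at most $Cr^{-1}\Leb E(\ell_r,\lambda')$ intervals of length $r$, where $E$ refers to $\tau_zX$. It is also covered by one interval of length $\rho$. Let $\HH^\phi_\infty$ denote Hausdorff content, for which covering intervals may have any length. Then $\HH^\phi_\infty(\ell(D_r\cap(z+Q_0)))\le C\phi(\rho)f^3_{\ell_r}(\tau_zX)$. Sum over $z$ in a translate of $\rho\mathbb Z^2$, and average over the translates:
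\[
\HH^\phi_\infty(\ell(D_r))\le\frac{C\phi(\rho)}{\rho^2}\int_{[0,2]^2}f^3_{\ell_r}(\tau_zX)\,dz\le C\Lambda\frac{\phi(r)}{r\rho^2}\,\mathbf E\Leb E(\ell_r,\lambda')+C\phi(\rho)N^3.
\]
By Proposition \ref{light}(2) this tends to $0$. The sets $D_r$ increase as $r$ decreases. So each $\ell(D_r)$ has zero content, and hence zero $\HH^\phi$-measure.
\end{proof}

The last estimate shows that distant parts of $Z$ seldom share a strip.

\begin{lemma}\label{overlap}
On a possibly enlarged space, let $(\FF_s)_{s\ge0}$ be a filtration for which $W$ is a Brownian motion and $X_0,W'$ are $\FF_0$-measurable. Let $(K_s)_{0\le s\le2}$ be an adapted, increasing, right-continuous family of compact subsets of $\R^2$, with $K_2$ almost surely thin. Put
\[
O_r(\ell):=\{z=(s,t)\in U;~\ell(z)\in\ell(K_{s-\rho})^r\}.
\]
Then almost surely, for all small $r$ and all $\ell\in\LL$, we have $\alpha(O_r(\ell))\le n^{-2}$.
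\end{lemma}

\begin{proof}
For $\ell'\in\LL_r$, let $w$ be the indicator of $\{z\in U;~\ell'(z)\in\ell'(K_{s-\rho})^{2r}\}$. By \eqref{net}, it suffices to bound $\int w\,d\alpha$ for all $\ell'\in\LL_r$. For $0\le\sigma\le2$, let $C_\sigma:=\{\sigma+\rho/2<s<\sigma+\rho\}$ and $Y_\sigma:=\int_{C_\sigma}w\,d\alpha$. The restriction of $w$ to $C_\sigma$ is $\FF_\sigma$-measurable, so
\[
\widehat Y_\sigma=\int_{C_\sigma}w(s,t)\,p_{s-\sigma}(X_{(\sigma,t)})\,ds\,dt.
\]
For indicators of rectangles this formula follows from the $L^1$ convergence of $\alpha_\epsilon$, and it extends to $w$ by a monotone class argument.

The kernel is at most $\rho^{-d/2}$. If $|X_{(s,t)}|>2\delta$, then $|X_{(\sigma,t)}|>\delta$ by Lemma \ref{apriori}(1), and the kernel is at most $\rho^{-d/2}e^{-\nu^2/2}\le\rho$. By Lemma \ref{apriori}(3), $Y_\sigma\le\rho^{1/3}$. Also $\int Y_\sigma\,d\sigma=\frac\rho2\int w\,d\alpha$. Apply Lemma \ref{mart} with $l=\rho$ and $y=N^2$, and then Borel--Cantelli. Almost surely, for all small $r$ and all $\ell'\in\LL_r$,
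\[
\int w\,d\alpha\le2\rho^{-d/2}\int w(z)\ind(|X_z|\le2\delta)\,dz+2\rho+2\rho^{1/3}N^2.
\]
Integrate first along the level lines of $\ell'$. By Lemma \ref{apriori}(2), the integral on the right is at most $\rho\nu^6\Leb(\ell'(K_2)^{2r})$. As $K_2$ is thin, the first term is $O(\rho^{1-d/2}\nu^6(\psi+\rho N^3))$. This is $O(N^{-7/10})$ for $d=2$, and $O(\rho^{1/3})$ for $d=3$. So all three terms are $o(n^{-2})$.
\end{proof}

\subsection{Hausdorff measures}
We first prove the identity for two independent motions.

\begin{proposition}\label{square}
Almost surely, $\HH^\phi(\ell(Z\cap A))=\alpha(A)/\kappa_\ell$ for all $\ell\in\LL$ and all Borel sets $A\subset U$.
\end{proposition}

\begin{proof}
By Proposition \ref{unif}(1), Lemma \ref{overlap} applies to $K_s=\{(s',t')\in Z\cap U;~s'\le s\}$. It also applies with the two coordinates exchanged, and we call the resulting sets $O'_r(\ell)$. Fix a sample for which both conclusions hold, together with Lemma \ref{apriori} and Proposition \ref{unif}. Then fix $\ell$ and $A$.

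\smallskip
\noindent{\bf The lower bound.} Let $\lambda>\kappa_\ell$ and $\epsilon>0$. Put $1/r_k:=\lceil\exp((1+\epsilon)^k)\rceil$ for $d=2$, and $1/r_k:=\lceil(1+\epsilon)^k\rceil$ for $d=3$. In both cases the value of $n$ at $r_k$ is asymptotic to $k\log(1+\epsilon)$. Let
\[
G:=(Z\cap U)\setminus\bigcup_{k\ge k_0}\big(H_{r_k}(\ell,\lambda)\cup O_{r_k}(\ell)\cup O'_{r_k}(\ell)\big).
\]
The masses of the removed parts of $U$ are summable in $k$, so $\alpha(U\setminus G)\to0$ as $k_0\to\infty$.

Let $I$ be an open interval of length $r_k$, where $k\ge k_0$, and let $z\in G\cap\ell^{-1}I$. Since $G$ avoids $O_{r_k}(\ell)$ and $O'_{r_k}(\ell)$, any two points of $G\cap\ell^{-1}I$ differ by less than $\rho=\rho(r_k)$ in each coordinate. Thus $G\cap\ell^{-1}I\subset\Bx(z,\rho)$. Since $z$ is not heavy,
\[
\alpha(G\cap\ell^{-1}I)\le\lambda\phi(r_k).
\]

Now let $I$ be an open interval with $r_k<|I|\le r_{k-1}$, where $k$ is large. For $d=3$, enlarge $I$ to length $r_{k-1}$. For $d=2$, cover $I$ by $(1+o(1))|I|/r_{k+1}$ open intervals of length $r_{k+1}$, and note that
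\[
\frac{\phi(r_{k+1})}{r_{k+1}}\sim(1+\epsilon)^2\frac{\phi(r_{k-1})}{r_{k-1}}\le(1+\epsilon)^2\frac{\phi(|I|)}{|I|}.
\]
In both cases $\alpha(G\cap\ell^{-1}I)\le\lambda(1+\epsilon)^3\phi(|I|)$ for all short $I$. Summing over a cover of $\ell(Z\cap A)$ gives $\alpha(G\cap A)\le\lambda(1+\epsilon)^3\HH^\phi(\ell(Z\cap A))$. Let $k_0\to\infty$, then $\epsilon\to0$ and $\lambda\downarrow\kappa_\ell$.

\smallskip
\noindent{\bf The upper bound.} Let $0<\lambda<\kappa_\ell$. Let $O\supset A$ be bounded and open, and let $\mu$ be the image of $\alpha|_O$ under $\ell$. By Proposition \ref{unif}(3), it suffices to bound the measure of
\[
E:=\ell\Big((Z\cap A)\setminus\bigcup_rD_r(\ell,\lambda)\Big).
\]
If $z\in Z\cap A$ is in none of the sets $D_r(\ell,\lambda)$, then for each $r$ there is $I\ni\ell(z)$ with $\lambda\phi(|I|)<\alpha(\Bx(z,3\rho)\cap\ell^{-1}I)$. For small $r$ the right side is at most $\mu(I)$, and it tends to $0$ by Lemma \ref{apriori}(3). So every point of $E$ lies in arbitrarily short closed intervals $I$ with $\lambda\phi(|I|)<\mu(I)$.

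By the Vitali covering lemma, there is a disjoint sequence $(I_i)$ of such intervals, as short as we wish, with $E\subset\bigcup_{i\le k}I_i\cup\bigcup_{i>k}5I_i$ for every $k$. Here $5I_i$ is the concentric interval five times as long. We have $\sum_i\phi(|I_i|)\le\alpha(O)/\lambda$ and $\phi(5x)\le5\phi(x)$. Letting $k\to\infty$ gives $\HH^\phi(E)\le\alpha(O)/\lambda$. Now let $\alpha(O)\downarrow\alpha(A)$ and $\lambda\uparrow\kappa_\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
For $c>0$ we have $\HH^\phi(cE)=c^{2-d/2}\HH^\phi(E)$ and $c_d(c\ell)=c^{2-d/2}c_d(\ell)$. So we may assume $\ell\in\LL$.

Let $R=(s_0,t_0)+cU$ be a square with rational corners contained in $\Delta$. Its two sides, viewed as time intervals, are disjoint. Put
\[
X^R_{(s,t)}:=c^{-1/2}(B^d_{s_0+cs}-B^d_{t_0+ct})\quad\mbox{for }(s,t)\in U,
\]
and extend the two motions to $\R$ by independent increments. Their increments are those of independent Brownian motions, and given these increments $X^R_{(1,1)}$ has a density. So the law of $X^R$ is absolutely continuous with respect to $\mathbf P$. The measure $\alpha_d|_R$ is $c^{2-d/2}$ times the image of the intersection local time of $X^R$ on $U$. By Proposition \ref{square}, almost surely
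\begin{equation}\label{local}
\HH^\phi(\ell(L^d\cap A))=c_d(\ell)\,\alpha_d(A)\quad\mbox{for all such }R,\mbox{ all }\ell\in\LL\mbox{ and all Borel }A\subset R.
\end{equation}

Next let $R,R'$ be two such squares of equal size, such that one side of $R$ is disjoint from both sides of $R'$. We claim that almost surely
\begin{equation}\label{inj}
\alpha_d\{z\in R;~\ell(z)\in\ell(L^d\cap R')\}=0\quad\mbox{for all }\ell\in\LL.
\end{equation}
Suppose that this side is the first one; the other case is symmetric. The set $K:=c^{-1}((L^d\cap R')-(s_0,t_0))$ is a translate of the zero set of $X^{R'}$ in $U$, so it is almost surely thin. Condition on the restriction of $B^d$ to the other three sides. This determines $K$ and the second motion of $X^R$ on $[1,2]$. The first side of $R$ is at positive distance from those three. So the conditional law of $B^d$ on it is absolutely continuous with respect to Brownian motion started from Lebesgue measure. Under this reference measure Lemma \ref{overlap} applies with $K_s\equiv K$, and letting $r\to0$ gives \eqref{inj}.

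If $(s,t)\neq(s',t')$ are in $\Delta$, then one of $s,t$ differs from both $s'$ and $t'$. So these two points lie in some pair $R,R'$ as above. By \eqref{inj}, almost surely, for every $\ell$ there is a Borel set $L_\ell\subset L^d\cap\Delta$ of full $\alpha_d$-measure, each point of which is the only point of $L^d\cap\Delta$ on its level line.

Let $A\subset\Delta$ be Borel. Partition it into countably many Borel sets $A_i$, each contained in a rational square. Subadditivity and \eqref{local} give $\HH^\phi(\ell(L^d\cap A))\le c_d(\ell)\alpha_d(A)$. Compact subsets of the different sets $A_i\cap L_\ell$ have disjoint compact images. So \eqref{local} and inner regularity give the reverse inequality. Finally, the points with two or more preimages lie in $\ell((L^d\cap\Delta)\setminus L_\ell)$, which is $\HH^\phi$-null by the identity just proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
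Almost surely $B^d$ does not return to $0$. So (1) and (3) are the case $\ell(s,t)=t-s$ of Theorem \ref{all}. We have
\[
\E M_d^u(A)=\int_{A\cap(0,u)}(u-h)(2\pi h)^{-d/2}\,dh.
\]
This is finite when $A$ is bounded away from $0$, which gives $\sigma$-finiteness. Let $A\subset(0,u)$ be a nonempty open interval. The loops contained in the time intervals $[ku,(k+1)u]$, $k\ge0$, contribute independent and identically distributed masses with positive mean. Hence $M^{ku}_d(A)\to\infty$ almost surely. Taking all rational intervals $A$ gives (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The set $\proj_\theta(L^d\setminus\mathcal D)$ is the union of the images of $L^d\cap\Delta$ under the forms $s\cos\theta+t\sin\theta$ and $t\cos\theta+s\sin\theta$. We have just seen that $\alpha_d(\Delta)=\infty$ almost surely. By Theorem \ref{all}, for all $\theta$ both images have positive and $\sigma$-finite $\HH^\phi$-measure. It remains to note that $\phi(r)=r^{2-d/2+o(1)}$ and $\phi(r)/r\to\infty$ as $r\to0$.
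\end{proof}

\subsection{Further open problems}
For $d=3$ we have identified the constant only through the variational problem \eqref{V}.

\begin{op}
Is the supremum defining $V(\ell^{-1}[0,1])$ attained? Can $c_3(\ell)$ be evaluated in closed form for some $\ell$?
\end{op}

Our proofs use only the upper tail of the local time of a strip. The packing measure should depend on its lower tail.

\begin{op}
For $d=2,3$, which gauges give $\spp(d)$ zero packing measure? Is the answer the same for every projection of $L^d\setminus\mathcal D$?
\end{op}

\end{document}
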